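\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakto}{\rightharpoonup}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\div}{\mathrm{div}}

\begin{document}

\title[Asymptotics of the fractional variation]{Asymptotics of the fractional variation:\\ a short proof by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional gradient, fractional variation, fractional perimeter, mollification, Gamma-convergence}
\subjclass[2020]{26A33, 26B30, 49J45}

\begin{abstract}
We give a short proof of the results of Comi and Stefani on the fractional gradient and the fractional variation as their order increases to~$1$, or to a given $\alpha\in(0,1)$. These are the convergence of gradients in $L^p$, the convergence of variation measures, and the $\Gamma$-convergence for functions and for sets. All of them follow from one formula: for $0<\beta<\alpha\le1$, the $\beta$-gradient of~$f$ is a mollification of its $\alpha$-gradient at scale $\sqrt{\alpha-\beta}$, plus the convolution of~$f$ with a kernel whose $L^1$ norm vanishes as $\beta\to\alpha^-$. The recovery sequences are explicit and require no polyhedral approximation.
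\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fractional variation}

For $\alpha\in(0,1)$, the \emph{fractional $\alpha$-gradient} of $\psi\in C^\infty_c(\R^n)$ is
\begin{equation}\label{eq:def_nabla}
\nabla^\alpha\psi(x):=\mu_{n,\alpha}\int_{\R^n}\frac{z\,(\psi(x+z)-\psi(x))}{|z|^{n+\alpha+1}}\,dz,
\qquad
\mu_{n,\alpha}:=2^\alpha\pi^{-\frac n2}\frac{\Gamma\left(\frac{n+\alpha+1}2\right)}{\Gamma\left(\frac{1-\alpha}2\right)},
\end{equation}
and the \emph{fractional $\alpha$-divergence} of $\phi\in C^\infty_c(\R^n;\R^n)$ is $\div^\alpha\phi:=\sum_j(\nabla^\alpha\phi_j)_j$, see~\cite{SS15,S20}. We include the order $\alpha=1$ by setting $\nabla^1:=\nabla$ and $\div^1:=\div$.

Let $\alpha\in(0,1]$, $p\in[1,+\infty]$ and $f\in L^p(\R^n)$. The distribution $D^\alpha f$ is defined by
\begin{equation*}
\langle D^\alpha f,\phi\rangle:=-\int_{\R^n}f\,\div^\alpha\phi\,dx,
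\qquad\phi\in C^\infty_c(\R^n;\R^n),
\end{equation*}
and is written $\nabla^\alpha f$ when it is a function. The \emph{$\alpha$-variation} of~$f$ in an open set~$\Omega$ is
\begin{equation}\label{eq:def_var}
|D^\alpha f|(\Omega):=\sup\left\{\int_{\R^n}f\,\div^\alpha\phi\,dx:\phi\in C^\infty_c(\Omega;\R^n),\ |\phi|\le1\right\}.
\end{equation}
Following~\cite{CS19}, we let
\begin{align*}
S^{\alpha,p}(\R^n)&:=\{f\in L^p(\R^n):D^\alpha f\in L^p(\R^n;\R^n)\},\\
BV^\alpha(\R^n)&:=\{f\in L^1(\R^n):|D^\alpha f|(\R^n)<+\infty\}.
\end{align*}
For $\alpha=1$ these spaces are $W^{1,p}(\R^n)$ and $BV(\R^n)$, and $|D^1\chi_E|(\Omega)$ is the perimeter $P(E;\Omega)$.

\subsection{Asymptotics and \texorpdfstring{$\Gamma$}{Gamma}-convergence}

The limits of the Gagliardo seminorms and of the associated perimeters as the order tends to~$1$ were found in~\cite{ADPM11,BBM01,D02}. Comi and Stefani~\cite{CS23} established the corresponding theory for the operator~\eqref{eq:def_nabla}. They proved that, as $\beta\to1^-$,
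\begin{equation}\label{eq:intro_p}
\nabla^\beta f\to\nabla f\quad\text{in }L^p(\R^n;\R^n)
\end{equation}
for $f\in W^{1,p}(\R^n)$ and $p<+\infty$, with weak* convergence if $p=+\infty$, and that
\begin{equation}\label{eq:intro_BV}
D^\beta f\weakto Df,\qquad|D^\beta f|\weakto|Df|,\qquad|D^\beta f|(\R^n)\to|Df|(\R^n)
\end{equation}
for $f\in BV(\R^n)$. On a bounded open set~$\Omega$ with Lipschitz boundary, they obtained
\begin{equation}\label{eq:intro_Gamma}
\Gamma(L^1)\text{-}\lim_{\beta\to1^-}|D^\beta f|(\Omega)=|Df|(\Omega),
\qquad
\Gamma(L^1_{\loc})\text{-}\lim_{\beta\to1^-}|D^\beta\chi_E|(\Omega)=P(E;\Omega)
\end{equation}
for $f\in BV(\R^n)$ and for every measurable set~$E$. They also proved~\eqref{eq:intro_BV} and a $\Gamma$-convergence theorem for the limit $\beta\to\alpha^-$ with $\alpha<1$.

The proofs in~\cite{CS23} use separate estimates for each class of functions, Riesz potentials of measures, nonlocal Leibniz rules and several density arguments. The upper bound for sets in~\eqref{eq:intro_Gamma} relies on an approximation by polyhedra, which are then rotated into general position with respect to~$\partial\Omega$ by a Baire category argument; see~\cite{CCLPS26} for extensions of that approximation. For $1<p<+\infty$, a proof of~\eqref{eq:intro_p} via the Fourier transform is given in~\cite{BCM21}. More general energies on partitions are treated in~\cite{ACFS25}, with the help of estimates from~\cite{CS23}.

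\subsection{A proof by mollification}

We derive all these limits, for all $\alpha\in(0,1]$ at once, from the formula
\begin{equation}\label{eq:intro_formula}
D^\beta f=\rho_\beta*D^\alpha f+K_\beta*f,
\end{equation}
which holds for every $f\in L^p(\R^n)$. Here $\rho_\beta\ge0$ is supported in the ball of radius $\sqrt{\alpha-\beta}$, and $\int\rho_\beta\,dx\to1$ and $\int|K_\beta|\,dx\to0$ as $\beta\to\alpha^-$.

Given~\eqref{eq:intro_formula}, the limits~\eqref{eq:intro_p} and~\eqref{eq:intro_BV} are the usual properties of mollifiers. Moreover, up to a vanishing error, $|D^\beta f|(\Omega)$ is controlled by the $\alpha$-variation of~$f$ in the $\sqrt{\alpha-\beta}$-neighborhood of~$\Omega$, however irregular $f$ is elsewhere. A recovery sequence for~\eqref{eq:intro_Gamma} is therefore obtained by replacing~$f$, in that neighborhood, with a fixed extension of~$f|_\Omega$.

Theorems~\ref{res:sobolev}--\ref{res:gamma} below contain Theorems 4.7, 4.9, 4.11--4.14, 4.16, 4.17, 5.4--5.6 and Corollary~5.7 of~\cite{CS23}. No result on fractional operators is assumed. Besides basic real and Fourier analysis, we use only the extension theorem and the coarea formula for classical $BV$ functions.

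The closest precedent of~\eqref{eq:intro_formula} is due to Cueto, Kreisbeck and Sch\"onberger~\cite{CKS23}, who build on~\cite{BCM23}. For a \emph{fixed} horizon, they write the truncated fractional gradient as the convolution of~$\nabla f$ with an approximate identity, and its difference from~$\nabla^\beta f$ as the convolution of~$f$ with an integrable kernel. Brezis and Mironescu~\cite{BM23} used a convolution formula of the first kind to simplify localization results such as those of~\cite{MS15}; see~\cite{CDIS25} for $\Gamma$-convergence as the horizon vanishes. That Riesz kernels approximate the identity was studied in~\cite{K81}, and writing them as superpositions of dilates of one function is classical~\cite{R96}. Splitting into short and long range interactions is also the idea behind \cite[Propositions~3.2 and~3.12]{CS23}, which are close to Corollary~\ref{res:local}. Extensions that do not charge~$\partial\Omega$ appear in~\cite{ACFS25,CS23}.

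What we add is a splitting at a scale that shrinks with $\alpha-\beta$, which makes the two terms in~\eqref{eq:intro_formula} respectively local and negligible in the same limit, together with the resulting proof of the whole theory.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and two standard facts. Formula~\eqref{eq:intro_formula} is proved in Section~\ref{sec:formula}, and the convergence theorems are deduced from it in Section~\ref{sec:asymptotics}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^n)$ and $B_r$ for the open ball of radius~$r$ centered at the origin. The Fourier transform is $\widehat\psi(\xi):=\int\psi(x)\,e^{-ix\cdot\xi}\,dx$. For an open set~$\Omega$ we let $\Omega_r:=\Omega+B_r$, so that $\Omega_r$ decreases to~$\overline\Omega$ as $r\to0^+$.

Radon measures are locally finite, and $\weakto$ denotes their convergence against continuous functions with compact support. By Riesz's representation theorem, \eqref{eq:def_var} is finite if and only if $D^\alpha f$ is a finite measure in~$\Omega$, and then it is the total variation of that measure.

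A $\Gamma$-limit statement consists of the $\liminf$ inequality along all converging families and of the existence of a recovery family. In $\Gamma$-limits of perimeters, the competitors are characteristic functions. Our arguments apply without change along sequences of orders.

\subsection{Basic properties of \texorpdfstring{$\nabla^\alpha$}{the fractional gradient}}

Let $\alpha\in(0,1]$, $\psi\in C^\infty_c(\R^n)$ and $q\in[1,+\infty]$. Since $\|\psi(\cdot+z)-\psi\|_q\le\min\{2\|\psi\|_q,|z|\,\|\nabla\psi\|_q\}$, Minkowski's inequality in~\eqref{eq:def_nabla} gives
\begin{equation}\label{eq:bound}
\|\nabla^\alpha\psi\|_q\le C_{n,\alpha}\|\psi\|_{W^{1,q}(\R^n)},
\end{equation}
the case $\alpha=1$ being trivial. The same bound holds for~$\div^\alpha$, so $D^\alpha f$ is a well-defined distribution for $f\in L^p(\R^n)$. Changing variables in~\eqref{eq:def_nabla}, we see that $\nabla^\alpha\psi$ is odd if $\psi$ is even, and that $\psi_t:=t^{-n}\psi(\cdot/t)$ satisfies
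\begin{equation}\label{eq:scaling}
\|\nabla^\alpha\psi_t\|_1=t^{-\alpha}\|\nabla^\alpha\psi\|_1.
\end{equation}

The symbol of $\nabla^\alpha$ is well known~\cite{BCM21,SS15,S20}. We include the computation.

\begin{lemma}[Fourier symbol]\label{res:symbol}
If $\alpha\in(0,1]$ and $\psi\in C^\infty_c(\R^n)$, then $\widehat{\nabla^\alpha\psi}(\xi)=i\xi|\xi|^{\alpha-1}\widehat\psi(\xi)$ for $\xi\ne0$.
\end{lemma}

\begin{proof}
We may assume $\alpha<1$. By Fubini's Theorem, the multiplier is
\begin{equation*}
\mu_{n,\alpha}\int_{\R^n}\frac{z\,(e^{iz\cdot\xi}-1)}{|z|^{n+\alpha+1}}\,dz
=i\xi|\xi|^{\alpha-1}\mu_{n,\alpha}\int_{\R^n}\frac{z_1\sin z_1}{|z|^{n+\alpha+1}}\,dz,
\end{equation*}
where we used symmetry and scaling. With $z=(t,|t|w)$, the last integral becomes a product of two classical ones,
\begin{equation*}
2\int_0^\infty\frac{\sin t}{t^{1+\alpha}}\,dt\int_{\R^{n-1}}\frac{dw}{(1+|w|^2)^{\frac{n+\alpha+1}2}}
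=\frac{\sqrt\pi\,\Gamma\left(\frac{1-\alpha}2\right)}{2^\alpha\,\Gamma\left(1+\frac\alpha2\right)}\cdot\frac{\pi^{\frac{n-1}2}\,\Gamma\left(1+\frac\alpha2\right)}{\Gamma\left(\frac{n+\alpha+1}2\right)}=\frac1{\mu_{n,\alpha}}.\qedhere
\end{equation*}
\end{proof}

\subsection{Extension of \texorpdfstring{$BV$}{BV} functions}

\begin{lemma}[Extension]\label{res:extension}
Let $\Omega$ be a bounded open set with Lipschitz boundary and let $f\in BV(\Omega)$. There is $g\in BV(\R^n)$ with $g=f$ a.e.\ in~$\Omega$ and $|Dg|(\partial\Omega)=0$. If $f$ is a characteristic function, then $g$ can be chosen to be one too.
\end{lemma}

\begin{proof}
The first assertion is the extension theorem \cite[Definition~3.20 and Proposition~3.21]{AFP00}. By the coarea formula \cite[Theorem~3.40]{AFP00}, $|Dg|(A)=\int_\R|D\chi_{\{g>t\}}|(A)\,dt$ for every Borel set~$A$. Hence, for a.e.\ $t\in(0,1)$, the function $\chi_{\{g>t\}}$ belongs to $BV(\R^n)$ and its variation does not charge~$\partial\Omega$. If $f$ is a characteristic function, then $\chi_{\{g>t\}}=f$ a.e.\ in~$\Omega$.
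\end{proof}

\section{A representation formula for the fractional gradient}\label{sec:formula}

From now on $\alpha\in(0,1]$ is fixed, $\beta\in(0,\alpha)$ and $r_\beta:=\sqrt{\alpha-\beta}<1$.

\begin{theorem}[Representation formula]\label{res:formula}
There are an even function $\rho_\beta\in L^1(\R^n)$, non-negative and compactly supported in~$B_{r_\beta}$, and an odd function $K_\beta\in L^1(\R^n;\R^n)$ such that
\begin{equation}\label{eq:kernels}
m_\beta:=\|\rho_\beta\|_1\to1
\quad\text{and}\quad
\|K_\beta\|_1\to0
\qquad\text{as }\beta\to\alpha^-,
\end{equation}
and
\begin{equation}\label{eq:formula_div}
\div^\beta\phi=\div^\alpha(\rho_\beta*\phi)+\sum_{j=1}^n(K_\beta)_j*\phi_j
\qquad\text{for all }\phi\in C^\infty_c(\R^n;\R^n).
\end{equation}
Consequently, for every $f\in L^p(\R^n)$ with $p\in[1,+\infty]$, we have
\begin{equation}\label{eq:formula}
D^\beta f=\rho_\beta*D^\alpha f+K_\beta*f
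\qquad\text{in the sense of distributions.}
\end{equation}
\end{theorem}

\begin{proof}
Set $s:=\alpha-\beta$ and $r:=r_\beta=\sqrt s$. Fix a radial mollifier $\eta\in C^\infty_c(B_1)$ with $\eta\ge0$, $\int\eta\,dx=1$ and $\widehat\eta\ge0$, for instance the convolution with itself of a standard mollifier supported in~$B_{1/2}$. We proceed in three steps.

\smallskip
\textit{Step~1: the kernels}. Since $\widehat\eta$ is a radial Schwartz function, a change of variable gives
\begin{equation}\label{eq:dilates}
\int_0^\infty s\,t^{s-1}\,\widehat\eta(t\xi)\,dt=b_s|\xi|^{-s}\quad\text{for }\xi\ne0,
\qquad
b_s:=\int_0^\infty s\,t^{s-1}\,\widehat\eta(te_1)\,dt>0.
\end{equation}
As $\int_0^1s\,t^{s-1}\,dt=1=\widehat\eta(0)$, we have
\begin{equation*}
|b_s-1|\le s\int_0^1|\widehat\eta(te_1)-1|\,\frac{dt}t+s\int_1^\infty\widehat\eta(te_1)\,dt\to0
\qquad\text{as }s\to0^+.
\end{equation*}
Define
\begin{equation*}
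\rho_\beta:=\frac1{b_s}\int_0^r s\,t^{s-1}\,\eta_t\,dt,
\qquad
K_\beta:=\frac1{b_s}\int_r^\infty s\,t^{s-1}\,\nabla^\alpha\eta_t\,dt.
\end{equation*}
Both integrals converge absolutely in~$L^1$. Indeed, by~\eqref{eq:scaling},
\begin{equation*}
\|\rho_\beta\|_1=\frac{r^s}{b_s}=\frac{s^{s/2}}{b_s},
\qquad
\|K_\beta\|_1\le\frac{s\,r^{-\beta}}{\beta\,b_s}\,\|\nabla^\alpha\eta\|_1\le\frac{\sqrt s}{\beta\,b_s}\,\|\nabla^\alpha\eta\|_1.
\end{equation*}
This proves~\eqref{eq:kernels}. The sign, support and parity properties follow from those of~$\eta$.

\smallskip
\textit{Step~2: proof of~\eqref{eq:formula_div}}. Let $\psi\in C^\infty_c(\R^n)$, so that $\rho_\beta*\psi\in C^\infty_c(\R^n)$ as well. By Lemma~\ref{res:symbol} and~\eqref{eq:dilates}, the Fourier transform of the integrable function $\nabla^\alpha(\rho_\beta*\psi)+K_\beta*\psi$ is
\begin{equation*}
i\xi|\xi|^{\alpha-1}\,\widehat\psi(\xi)\,\frac1{b_s}\left(\int_0^r+\int_r^\infty\right)s\,t^{s-1}\,\widehat\eta(t\xi)\,dt
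=i\xi|\xi|^{\beta-1}\,\widehat\psi(\xi).
\end{equation*}
Hence this function equals $\nabla^\beta\psi$. Taking the $j$-th component with $\psi=\phi_j$ and summing over~$j$, we get~\eqref{eq:formula_div}.

\smallskip
\textit{Step~3: proof of~\eqref{eq:formula}}. Multiply~\eqref{eq:formula_div} by $-f$ and integrate. Since $K_\beta$ is odd, Fubini's Theorem gives
\begin{equation}\label{eq:formula_tested}
\langle D^\beta f,\phi\rangle=\langle D^\alpha f,\rho_\beta*\phi\rangle+\int_{\R^n}\phi\cdot(K_\beta*f)\,dx.
\end{equation}
This is~\eqref{eq:formula}, because $\rho_\beta$ is even and has compact support.
\end{proof}

\begin{corollary}[Local estimate]\label{res:local}
Let $\Omega$ be an open set and let $f\in L^p(\R^n)$. If $p=1$ or $\Omega$ is bounded, then
\begin{equation}\label{eq:local}
|D^\beta f|(\Omega)\le m_\beta\,|D^\alpha f|(\Omega_{r_\beta})+|\Omega|^{1-\frac1p}\,\|K_\beta\|_1\|f\|_p,
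\end{equation}
where $|\Omega|^{1-\frac1p}:=1$ for $p=1$.
\end{corollary}

\begin{proof}
If $\phi\in C^\infty_c(\Omega;\R^n)$ and $|\phi|\le1$, then $\rho_\beta*\phi\in C^\infty_c(\Omega_{r_\beta};\R^n)$ and $|\rho_\beta*\phi|\le m_\beta$. Apply~\eqref{eq:formula_tested}, and bound its last term by H\"older's and Young's inequalities.
\end{proof}

\section{Asymptotic behavior as \texorpdfstring{$\beta\to\alpha^-$}{beta increases to alpha}}\label{sec:asymptotics}

All limits in this section are taken as $\beta\to\alpha^-$. Since $\rho_\beta/m_\beta$ is a probability density supported in~$B_{r_\beta}$ and $m_\beta\to1$, continuity of translations gives
\begin{equation}\label{eq:mollifier}
\|\rho_\beta*u-u\|_q\to0
\qquad\text{if $u\in L^q$ and $q<+\infty$, or if $u\in C^0_c$ and $q=+\infty$.}
\end{equation}

\subsection{Convergence of \texorpdfstring{$\nabla^\beta$}{the fractional gradient}}

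\begin{theorem}[Convergence of gradients]\label{res:sobolev}
Let $p\in[1,+\infty]$ and $f\in S^{\alpha,p}(\R^n)$. Then $f\in S^{\beta,p}(\R^n)$ for all $\beta\in(0,\alpha)$, and the following hold.
\begin{enumerate}[(i)]
\item If $p<+\infty$, then $\|\nabla^\beta f-\nabla^\alpha f\|_p\to0$.
\item If $p=+\infty$, then $\nabla^\beta f\to\nabla^\alpha f$ weakly* in $L^\infty$ and $\|\nabla^\beta f\|_\infty\to\|\nabla^\alpha f\|_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:formula} and Young's inequality, $\nabla^\beta f=\rho_\beta*\nabla^\alpha f+K_\beta*f$ belongs to~$L^p$, and $\|K_\beta*f\|_p\to0$. Thus (i) follows from~\eqref{eq:mollifier}.

If $p=+\infty$ and $\phi\in L^1(\R^n;\R^n)$, then~\eqref{eq:mollifier} gives
\begin{equation*}
\int_{\R^n}\phi\cdot(\rho_\beta*\nabla^\alpha f)\,dx=\int_{\R^n}(\rho_\beta*\phi)\cdot\nabla^\alpha f\,dx\to\int_{\R^n}\phi\cdot\nabla^\alpha f\,dx,
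\end{equation*}
which proves the weak* convergence. The norms converge by weak* lower semicontinuity and the bound $\|\rho_\beta*\nabla^\alpha f\|_\infty\le m_\beta\|\nabla^\alpha f\|_\infty$.
\end{proof}

\subsection{Weak convergence of the \texorpdfstring{$\beta$}{beta}-variation}

For $\alpha=1$, part~(i) of the next result applies both to $BV(\R^n)$ and to $BV_{\loc}(\R^n)\cap L^\infty(\R^n)$.

\begin{theorem}[Convergence of variations]\label{res:measures}
The following hold.
\begin{enumerate}[(i)]
\item If $f\in L^p(\R^n)$ for some $p\in[1,+\infty]$ and $D^\alpha f$ is a Radon measure, then $D^\beta f\in L^1_{\loc}(\R^n;\R^n)$ for all $\beta\in(0,\alpha)$, and
\begin{equation*}
D^\beta f\weakto D^\alpha f,\qquad|D^\beta f|\weakto|D^\alpha f|.
\end{equation*}
\item If $f\in BV^\alpha(\R^n)$, then $f\in BV^\beta(\R^n)$ for all $\beta\in(0,\alpha)$, $|D^\beta f|(\R^n)\to|D^\alpha f|(\R^n)$, and
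\begin{equation}\label{eq:limsup_closure}
\limsup_{\beta\to\alpha^-}|D^\beta f|(\Omega)\le|D^\alpha f|(\overline\Omega)
\qquad\text{for every open set }\Omega.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{Proof of (i)}. Let $\nu:=D^\alpha f$. By Fubini's Theorem, $\rho_\beta*\nu$ is a locally integrable function and $|\rho_\beta*\nu|\le\rho_\beta*|\nu|$. Also, $K_\beta*f\to0$ in $L^p$, hence in $L^1_{\loc}$. Let $\phi\in C^0_c(\R^n;\R^n)$ and $0\le\psi\in C^0_c(\R^n)$. The mollifications of $\phi$ and $\psi$ converge uniformly and are supported in a fixed compact set, so~\eqref{eq:formula} gives
\begin{align*}
\int\phi\cdot\nabla^\beta f\,dx&=\int(\rho_\beta*\phi)\cdot d\nu+o(1)\to\int\phi\cdot d\nu,\\
\int\psi\,|\nabla^\beta f|\,dx&\le\int(\rho_\beta*\psi)\,d|\nu|+o(1)\to\int\psi\,d|\nu|.
\end{align*}
Taking the supremum over $|\phi|\le\psi$ in the first line yields $\liminf\int\psi\,|\nabla^\beta f|\,dx\ge\int\psi\,d|\nu|$, and (i) follows.

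\smallskip
\textit{Proof of (ii)}. Estimate~\eqref{eq:local} with $p=1$ gives both $f\in BV^\beta(\R^n)$ and~\eqref{eq:limsup_closure}, because $|\nu|(\Omega_{r_\beta})\to|\nu|(\overline\Omega)$. By~(i), $\liminf|D^\beta f|(\R^n)\ge|\nu|(\R^n)$, and we conclude by taking $\Omega=\R^n$ in~\eqref{eq:limsup_closure}.
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence of the \texorpdfstring{$\beta$}{beta}-variation}

\begin{theorem}[$\Gamma$-$\liminf$ inequality]\label{res:liminf}
Assume either that $f_\beta\to f$ in $L^1(\R^n)$, or that $f_\beta\to f$ in $L^1_{\loc}(\R^n)$ with $\sup_\beta\|f_\beta\|_\infty<+\infty$. Then, for every open set~$\Omega$,
\begin{equation*}
|D^\alpha f|(\Omega)\le\liminf_{\beta\to\alpha^-}|D^\beta f_\beta|(\Omega).
\end{equation*}
\end{theorem}

\begin{proof}
Let $\phi\in C^\infty_c(\Omega;\R^n)$ with $|\phi|\le1$. By~\eqref{eq:formula_div}, \eqref{eq:bound} and~\eqref{eq:mollifier}, for every $q\in[1,+\infty]$ we have
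\begin{equation*}
\|\div^\beta\phi-\div^\alpha\phi\|_q\le C_{n,\alpha}\|\rho_\beta*\phi-\phi\|_{W^{1,q}(\R^n;\R^n)}+\|K_\beta\|_1\|\phi\|_q\to0.
\end{equation*}
In the first case we use this with $q=+\infty$. In the second case $f_\beta$ is bounded in $L^\infty$ and converges weakly* to~$f$, and we use it with $q=1$. In both cases,
\begin{equation*}
\int_{\R^n}f\,\div^\alpha\phi\,dx=\lim_{\beta\to\alpha^-}\int_{\R^n}f_\beta\,\div^\beta\phi\,dx\le\liminf_{\beta\to\alpha^-}|D^\beta f_\beta|(\Omega).
\end{equation*}
It remains to take the supremum over~$\phi$.
\end{proof}

By~\eqref{eq:limsup_closure}, the constant family is a recovery family for $f\in BV^\alpha(\R^n)$ whenever $|D^\alpha f|(\partial\Omega)=0$. For $\alpha=1$, the next result allows $f$ to jump across~$\partial\Omega$ and to have infinite variation outside~$\Omega$.

\begin{theorem}[$\Gamma$-$\limsup$ inequalities as $\beta\to1^-$]\label{res:limsup}
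Let $\alpha=1$ and let $\Omega$ be a bounded open set.
\begin{enumerate}[(i)]
\item Let $\Omega$ have Lipschitz boundary, and let either $f\in L^1(\R^n)$ or $f=\chi_E$ with $E$ measurable. There are functions $f_\beta$ with $\|f_\beta-f\|_1\to0$ and
\begin{equation*}
\limsup_{\beta\to1^-}|D^\beta f_\beta|(\Omega)\le|Df|(\Omega).
\end{equation*}
\item Let $f\in BV_{\loc}(\R^n)$. There are $f_\beta\in L^1(\R^n)$ with $f_\beta\to f$ in $L^1_{\loc}(\R^n)$ and
\begin{equation*}
\limsup_{\beta\to1^-}|D^\beta f_\beta|(\Omega)\le|Df|(\overline\Omega).
\end{equation*}
\end{enumerate}
In both cases, if $f$ is a characteristic function, then the $f_\beta$ can be chosen to be characteristic functions.
\end{theorem}

\begin{proof}
\textit{Proof of (i)}. If $|Df|(\Omega)=+\infty$, take $f_\beta:=f$. Otherwise, let $g$ be the extension of $f|_\Omega$ given by Lemma~\ref{res:extension}, chosen to be a characteristic function if $f$ is one, and set
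\begin{equation*}
f_\beta:=
\begin{cases}
g&\text{in }\Omega_{r_\beta},\\
f&\text{in }\R^n\setminus\Omega_{r_\beta}.
\end{cases}
\end{equation*}
The sets $\Omega_{r_\beta}\setminus\Omega$ decrease to the Lebesgue null set~$\partial\Omega$, so
\begin{equation*}
\|f_\beta-f\|_1=\int_{\Omega_{r_\beta}\setminus\Omega}|g-f|\,dx\to0.
\end{equation*}
The family $(f_\beta)$ is bounded in $L^1$ if $f\in L^1(\R^n)$, and consists of characteristic functions if $f=\chi_E$. Hence the last term in~\eqref{eq:local}, applied to $f_\beta$ with $p=1$ or $p=+\infty$, tends to~$0$. Since $f_\beta=g$ in the open set~$\Omega_{r_\beta}$, we get
\begin{equation*}
|D^\beta f_\beta|(\Omega)\le m_\beta\,|Dg|(\Omega_{r_\beta})+o(1)\to|Dg|(\overline\Omega)=|Dg|(\Omega)=|Df|(\Omega).
\end{equation*}

\smallskip
\textit{Proof of (ii)}. Let $f_\beta:=f\chi_{B_{R_\beta}}$, where $R_\beta\to+\infty$ so slowly that $\|K_\beta\|_1\|f_\beta\|_1\to0$. For $\beta$ close to~$1$ we have $f_\beta=f$ in~$\Omega_{r_\beta}$, so~\eqref{eq:local} with $p=1$ gives
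\begin{equation*}
|D^\beta f_\beta|(\Omega)\le m_\beta\,|Df|(\Omega_{r_\beta})+o(1)\to|Df|(\overline\Omega).\qedhere
\end{equation*}
\end{proof}

\begin{theorem}[$\Gamma$-limits]\label{res:gamma}
Let $\Omega\subset\R^n$ be an open set.
\begin{enumerate}[(i)]
\item If $\alpha\in(0,1]$, $f\in BV^\alpha(\R^n)$ and $|D^\alpha f|(\partial\Omega)=0$, in particular if $\Omega=\R^n$, then
\begin{equation*}
\Gamma(L^1)\text{-}\lim_{\beta\to\alpha^-}|D^\beta f|(\Omega)=|D^\alpha f|(\Omega),
\end{equation*}
and the constant family is a recovery family.
\item If $\Omega$ is bounded with Lipschitz boundary, then both limits in~\eqref{eq:intro_Gamma} hold, for every $f\in L^1(\R^n)$ and every measurable set $E\subset\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are given by Theorem~\ref{res:liminf}, whose second case covers characteristic functions. The upper bounds are given by~\eqref{eq:limsup_closure} for~(i) and by Theorem~\ref{res:limsup}(i) for~(ii).
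\end{proof}

\end{document}
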